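\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Compact Hermitian manifolds with K\"ahler-like Chern connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for compact Hermitian manifolds whose Chern curvature has the K\"ahler symmetries. It holds in every dimension and assumes no homogeneity, no parallel torsion and no sign of the curvature. Each such manifold has a canonical parallel foliation whose leaves are covered by complex Lie groups, and the torsion transverse to it is algebraically constrained. Unless the torsion Lie algebra has certain explicit quotients, the foliation is transversely K\"ahler, and the metric is the sum of a closed form and of squares of holomorphic $1$-forms.
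\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a connected Hermitian manifold with fundamental form $\omega$ and Chern connection $\nabla$. Write $R$ for the curvature and $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$ for the torsion. Following Yang and Zheng \cite{YZ}, $g$ is \emph{Chern K\"ahler-like} if
$$R(X,\ol W)Z=R(Z,\ol W)X$$
for all vectors of type $(1,0)$. They showed that this holds exactly when $T$ is holomorphic, and that on a compact manifold it forces $g$ to be balanced. The condition was extended to other metric connections in \cite{AOUV}. For the Strominger connection there is now a structure theory \cite{BPT}, and the remaining Gauduchon connections were treated in \cite{LS}.

For the Chern connection, the basic examples are K\"ahler manifolds and Chern flat manifolds. Compact Chern flat manifolds are quotients of complex Lie groups \cite{Boothby}. Zhao and Zheng \cite{ZZ} proved that invariant Chern K\"ahler-like metrics on nilmanifolds are flat, and pointed to the general classification as a distant goal. Ni and Zheng \cite{NZ} settled the case of parallel torsion and curvature, and Ni \cite{Ni} found the local form of metrics with parallel torsion. Lin and Ren \cite{LR} showed that a compact example is K\"ahler if its holomorphic sectional curvature is nonnegative everywhere and positive at one point. They also proved that for every compact example
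$$\g_p=(T^{1,0}_pM,\,T)$$
is a Lie algebra at each point $p$. We call it the \emph{torsion algebra}.

Our aim is to describe compact examples without such extra geometric assumptions. A \emph{commutative $2$-cocycle} on a Lie algebra $\h$ is a symmetric bilinear form $S$ with
$$S([x,y],z)+S([y,z],x)+S([z,x],y)=0,$$
see \cite{DZ}. We call $\h$ \emph{reduced} if no nonzero vector lies in the kernel of all such $S$. Abelian algebras are reduced. So are $\mathfrak{sl}_2$, the nonabelian two-dimensional algebra $\mathfrak{aff}$, and the Heisenberg algebra $\mathfrak{heis}_3$. The algebras $\mathfrak{sl}_3$ and $\mathfrak{heis}_5$ are not.

\begin{theorem}\label{general}
Let $(M^n,g)$ be compact and Chern K\"ahler-like. Then $T^{1,0}M$ has a canonical $\nabla$-parallel holomorphic subbundle $\N$ with the following properties.
\begin{enumerate}
\item $R(v,\ol W)=0$ for all $v\in\N$, and $\N_p$ is an ideal of $\g_p$ for every $p$.
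\item On the universal cover, $\N$ is tangent to the orbits of a locally free holomorphic action of a complex Lie group, and the orbits are Chern flat. The metric on $\N^\perp$ descends to the local leaf spaces. There it is Chern K\"ahler-like, with torsion algebra $\g_p/\N_p$.
\item Outside a proper analytic subset of $M$, the algebra $\g_p/\N_p$ is reduced. In particular its Levi factor is a sum of copies of $\mathfrak{sl}_2$.
\end{enumerate}
\end{theorem}

In terms of forms, let $r$ be the rank of $\N$. On the universal cover there are holomorphic $1$-forms $\theta_1,\dots,\theta_r$, with unitary monodromy, such that
\begin{equation}\label{normal}
\omega=\omega_0+\sqrt{-1}\sum_{a=1}^r\theta_a\wedge\ol{\theta}_a,\qquad
d\theta_a=\frac12\sum_{b,c}c^a_{bc}\,\theta_b\wedge\theta_c+\sum_b\alpha^a_b\wedge\theta_b+\sigma_a .
\end{equation}
The $c^a_{bc}$ are constants. The metric $\omega_0$ and the holomorphic forms $\alpha^a_b$, $\sigma_a$ come from the local leaf spaces.

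Conversely, suppose that a metric has the form \eqref{normal} with $\omega_0$ K\"ahler on the leaf spaces. Then its curvature is the pull-back of that of $\omega_0$, so it is Chern K\"ahler-like. The next theorem gives conditions on the torsion algebra under which there are no other examples.

\begin{theorem}\label{kahler}
Let $(M^n,g)$ be compact and Chern K\"ahler-like. Suppose that for all $p$ in some nonempty open set:
\begin{enumerate}
\item[(a)] $\g_p$ has no quotient isomorphic to $\mathfrak{sl}_2$ or $\mathfrak{aff}$;
\item[(b)] the largest nilpotent quotient $\mathfrak n$ of $\g_p$ is at most $2$-step, and either $\dim[\mathfrak n,\mathfrak n]\le1$ or $\mathfrak n$ has no quotient isomorphic to $\mathfrak{heis}_3$.
\end{enumerate}
Then $T$ takes values in $\N$, and $\omega_0$ is K\"ahler on the local leaf spaces.
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{kahler} holds whenever $\dim[\g_p,\g_p]\le1$ for all $p$, and in particular for threefolds with nilpotent torsion algebras. Under the hypotheses of Theorem \ref{kahler}, $g$ is K\"ahler as soon as some Chern number of $M$ is nonzero, or the restricted holonomy of $\nabla$ is irreducible.
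\end{corollary}

The first statement covers the torsion type of the Iwasawa manifold, and of the elliptic bundles over K3 surfaces that appear in \cite{Ni}.

Condition (a) cannot be dropped. Take a non-isotrivial family of abelian surfaces with real multiplication over a compact curve $\Sigma$ of genus at least two, for instance a Shimura curve. Let $\tau_1,\tau_2$ be its periods and $z_1,z_2$ the fibre coordinates. The forms
$$\omega_j=\sqrt{-1}\,\partial\ol\partial\big((\operatorname{Im}z_j)^2/\operatorname{Im}\tau_j\big)$$
are closed, semipositive and well defined on the family. A unit $\varepsilon>1$ of norm one acts by $(\varepsilon z_1,\varepsilon^{-1}z_2)$. Twist the monodromy by $\varepsilon^\chi$, where $0\neq\chi:\pi_1(\Sigma)\to\mathbb Z$, and let $u$ be harmonic with periods $-2\chi\log\varepsilon$. Then $\omega_\Sigma+e^u\omega_1+e^{-u}\omega_2$ is a metric on the twisted family. Its torsion $\partial u\wedge(dz_1\otimes\partial_{z_1}-dz_2\otimes\partial_{z_2})$ is holomorphic, and the torsion algebra maps onto $\mathfrak{aff}$. The fibres are flat but not totally geodesic, so $R$ does not vanish on the image of $T$.

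These results are not a full classification. Theorem \ref{general} is unconditional, but we do not determine the transverse metric when (a) or (b) fails, and we do not know whether (b) is needed.

The proofs follow geodesics in directions singled out by the torsion algebra. Studying the splitting tensor along nullity geodesics is classical \cite{Ferus}, and it was used for K\"ahler metrics in \cite{WZ}. The use of Poincar\'e recurrence for this purpose is taken from \cite{FZ,Brooks}. Here the foliations are a priori singular, and in Section \ref{twostep} they are not known to lie in the nullity.

\section{The general case}\label{gen}

Throughout, $M$ is compact and Chern K\"ahler-like. Vectors are of type $(1,0)$, and $\la\,,\ra$ is the Hermitian product, linear in its first entry. Put
$$R(X,Z;W,W')=\la R(X,\ol W)Z,W'\ra .$$
This is symmetric in $X,Z$ and in $W,W'$, and exchanging the two pairs conjugates it. Let $\ker R$ be the set of $v$ with $R(v,\cdot\,;\cdot,\cdot)=0$. By \cite{YZ}, $T$ is holomorphic and $\tr T(X,\cdot)=0$. With $\mathfrak S$ denoting the cyclic sum over $X,Y,Z$, we have
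\begin{align}
&\mathfrak S\,(\nabla_XT)(Y,Z)=0,\label{B1}\\
&\mathfrak S\,R(T(X,Y),Z;W,W')=0,\label{coc}\\
&(\nabla_XR)(Y,\ol W)-(\nabla_YR)(X,\ol W)+R(T(X,Y),\ol W)=0.\label{B2}
\end{align}
Here \eqref{B1} is the first Bianchi identity combined with the Jacobi identity of \cite{LR}. Equation \eqref{coc} is in \cite[Proposition 2.1]{LR}, and \eqref{B2} is the second Bianchi identity. We also use that $R$ has type $(1,1)$, and that
\begin{equation}\label{hol}
\nabla_{\ol W}\nabla_XZ=-R(X,\ol W)Z\qquad\text{for holomorphic }X,Z.
\end{equation}
Geodesics are those of $\nabla$. The geodesic with initial vector $v$ is the one with velocity $v+\ol v$.

\begin{lemma}\label{ae}
Let $\mathcal E\subset T^{1,0}M$ be a saturated coherent subsheaf, which is a subbundle over the complement $M^\circ$ of a proper analytic subset. Suppose $\nabla_vv'\in\mathcal E$ for all local sections $v,v'$. Then for almost every $v\in\mathcal E|_{M^\circ}$, the geodesic with initial vector $v$ stays in $M^\circ$, tangent to $\mathcal E$, for all real time.
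\end{lemma}

\begin{proof}
The geodesic flow is smooth and complete, and is tangent to $\mathcal E|_{M^\circ}$. The closure of $\mathcal E|_{M^\circ}$ is an irreducible analytic set, of dimension $d$ say. Its part over $M\setminus M^\circ$ has dimension less than $d$. So the union of the orbits through this part has Hausdorff dimension at most $2d-1$.
\end{proof}

Let $\N$ be the largest saturated coherent subsheaf of $T^{1,0}M$ whose local sections take values in $\ker R$. It exists because sums and saturations preserve this property. In this section $M^\circ$ is the set where $\N$ is a subbundle. For a local section $v$ of $\N$, put
$$\Phi X=T(v,X),\qquad CX=\nabla_Xv+T(v,X).$$
Both endomorphisms are holomorphic, by \eqref{hol}.

\begin{lemma}\label{lines}
For sections $v,v'$ of $\N$ we have $\nabla_vv'\in\N$ and $\nabla_vT=0$. Moreover $R(CX,\ol W)$ commutes with $\Phi$ for all $X,W$.
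\end{lemma}

\begin{proof}
Differentiating $R(v,\ol W)=0$ and using \eqref{B2} gives $(\nabla_vR)(X,\ol W)=-R(CX,\ol W)$. Applying this to $v'$ gives $R(X,\ol W)\nabla_vv'=0$. As $\nabla_vv'$ is holomorphic, it lies in $\N$ by maximality.

By Lemma \ref{ae} and continuity, every geodesic with initial vector in $\N|_{M^\circ}$ has its velocity in $\ker R$ for all time. The Jacobi equation along it is therefore
\begin{equation}\label{jac}
J''=\big(T(\dot\gamma,J)\big)'.
\end{equation}
Let $\gamma(t)=\exp(tv_p)$ for $t\in\C$. Solving \eqref{jac} for the variation $e^{i\vartheta}tv_p$ shows that $\gamma$ is holomorphic and that $\gamma'(t)$ is the radial parallel transport of $v_p$. Thus $\gamma'\in\ker R$, and $\gamma^*T^{1,0}M$ has a parallel unitary frame.

In this frame $T$ is bounded and holomorphic on $\C$. So is its $(1,0)$-derivative, because $R(X,\ol{\gamma'})=0$. By Liouville's theorem $\nabla_vT=0$ and $\nabla^2_{v,X}T=0$. Differentiating the first identity gives $\nabla^2_{X,v}T=-\nabla_{\nabla_Xv}T$. Since $\nabla^2_{v,X}-\nabla^2_{X,v}=-\nabla_{T(v,X)}$, we obtain $\nabla_{CX}T=0$.

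Now take $X$ holomorphic and apply $\nabla_{\ol W}$. It follows that $R(CX,\ol W)$ is a derivation of $T$. This derivation kills $v$, so it commutes with $\Phi$.
\end{proof}

\begin{lemma}\label{null}
$CX\in\ker R$ for all $X$.
\end{lemma}

\begin{proof}
Fix $p\in M^\circ$ and put $V=T^{1,0}_pM$. Use the parallel frame along $\gamma(t)=\exp(tv_p)$, and write $R_t$ for the curvature at $\gamma(t)$. Since $T$ is constant in this frame, \eqref{jac} shows that the differential of $q\mapsto\exp(tv_q)$ at $p$ is
$$J_t=1+\int_0^te^{s\Phi}C\,ds .$$
Pull the curvature back by $(q,s)\mapsto\exp(stv_q)$, $s\in\mathbb R$. The result has no $ds$ component, so it is parallel in $s$ by the Bianchi identity. Hence
\begin{equation}\label{transport}
R_t(J_tX,Z;J_tW,W')=R_0(X,Z;W,W').
\end{equation}

Call an operator $P$ \emph{symmetric} if $R_0(PX,Z;\cdot,\cdot)=R_0(X,PZ;\cdot,\cdot)$. Such an operator preserves $\ker R_0$. By \eqref{coc}, $\Phi$ is symmetric. By \eqref{transport} and the symmetry of $R_t$, so is $J_t$ for small $t$, and hence so are $C$ and $\Phi C$. Therefore $\Phi$ and $C$ commute on $V'=V/\ker R_0$. They generate there a commutative algebra $\mathcal A$ of symmetric operators.

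By \eqref{transport}, $\ker R_0\subset\ker R_t$ whenever $J_t$ is invertible, and so for all $t$ by continuity. Then \eqref{transport} shows that $J_t$ is invertible on $V'$ for all $t$. If a character of $\mathcal A$ sends $(\Phi,C)$ to $(\varphi,c)$, then $1+c\int_0^te^{s\varphi}ds$ has no zero in $\C$. So $c=0$ or $c=\varphi$, and the character sends $J_t$ to $1$ or to $e^{\varphi t}$ respectively. Thus $\det J_t$ is an exponential on $V'$, and
$$U_t:=J_t^{-1}=\sum_\lambda e^{\lambda t}P_\lambda(t)$$
is a finite sum with $\mathcal A$-valued polynomials $P_\lambda$.

The function $R_t(X,Z;W,W')=R_0(U_tX,Z;U_tW,W')$ is a bounded exponential polynomial in $t,\ol t$. Its translates span a finite-dimensional space, on which translations are isometries of the sup norm. So it is a linear combination of unitary characters of $\C$. This means that $R_0(P_\lambda(t)X,Z;P_\mu(s)W,W')$ vanishes for $\mu\ne-\lambda$, and is independent of $t,s$ for $\mu=-\lambda$. Since $\sum_\mu P_\mu(0)=1$, each $P_\lambda$ is constant, and
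\begin{equation}\label{idem}
R_0(P_\lambda X,Z;W,W')=R_0(P_\lambda X,Z;P_{-\lambda}W,W')=R_0(X,Z;P_{-\lambda}W,W').
\end{equation}
In particular $P_\lambda^2=P_\lambda$.

Let $\lambda\neq0$. A character that does not vanish on $P_\lambda$ sends $U_t$ to $e^{\lambda t}$. So $\Phi$ and $C$ have only the eigenvalue $-\lambda$ on the image of $P_\lambda$, and this image lies in that of $C$. Let $V_{-\lambda}\subset V$ be the generalized eigenspace of $\Phi$ for $-\lambda$. Let $o\in V_{-\lambda}$ represent an element of the image of $P_\lambda$.

If $Z\in V_{-\lambda}$, then $R(o,\ol W)Z\in V_{-\lambda}$ by Lemma \ref{lines}. This vector is also orthogonal to $V_{-\lambda}$, by \eqref{idem}, since $P_{-\lambda}$ is symmetric and kills $V_{-\lambda}$. So it vanishes. If $Z$ lies in another generalized eigenspace, then $R(o,\ol W)Z=0$ because $\Phi$ is symmetric. Hence $o\in\ker R_0$ and $P_\lambda=0$. Therefore $U_t$ is constant, and $C=0$ on $V'$.
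\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
The fields $CX$ are holomorphic for holomorphic $X$. So Lemma \ref{null} and maximality give
$$\nabla_Xv\equiv T(X,v)\pmod\N .$$
Let $\pi$ be the orthogonal projection onto $\N$ over $M^\circ$. Then $(\nabla_X\pi)v=T(X,v)^\perp$ for $v\in\N$. Also $\nabla_X\pi=0$ on $\N^\perp$, because $\N$ is holomorphic. Hence $\nabla\pi$ is bounded, and $\pi$ extends to a Lipschitz section on $M$.

In a unitary frame, consider the vector field $\sum_{m,k}\la\pi e_k,T(e_m,e_k)\ra e_m$. Since $T$ is holomorphic, its divergence is
$$\sum_{m,k}\la(\nabla_{e_m}\pi)e_k,T(e_m,e_k)\ra=\sum_{m,k}|T(e_m,\pi e_k)^\perp|^2 .$$
As $g$ is balanced, this integrates to zero. So $\N$ is an ideal and $\nabla\pi=0$. In particular $\N$ is a parallel subbundle on all of $M$, and $\N^\perp$ is parallel and holomorphic too. This proves (1).

On the universal cover the flat bundle $\N$ has a parallel unitary frame $u_1,\dots,u_r$. These fields are holomorphic and complete, and $[u_b,u_c]=-T(u_b,u_c)=-\sum_a c^a_{bc}u_a$. The $c^a_{bc}$ are holomorphic and $\sum|c^a_{bc}|^2$ descends to $M$, so they are constant by the maximum principle. The $u_a$ therefore generate the required action, and form a holomorphic unitary frame on each orbit.

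For a holomorphic section $X$ of $\N^\perp$, the $\N^\perp$-component of $[u_a,X]$ is $\nabla_{u_a}X$. So $X$ is projectable exactly when it is parallel along the leaves. Thus $\N^\perp$, as a Hermitian holomorphic bundle, is the pull-back of the tangent bundle of the local leaf space, and (2) follows. The parallel forms $\theta_a=\la\cdot,u_a\ra$ satisfy $d\theta_a=\theta_a\circ T$. Together with $\nabla_{u_a}T=0$, this gives \eqref{normal}.

The commutative $2$-cocycles of the algebras $\g_p/\N_p$ define a coherent sheaf. Their common kernel defines a coherent subsheaf of $\N^\perp$, which lies in $\ker R$ by \eqref{coc}. By maximality it is zero, so $\h=\g_p/\N_p$ is reduced for general $p$.

Finally, let $\mathfrak p$ be the ideal of $\h$ generated by the simple factors of rank at least two of a Levi subalgebra. It is perfect and has no quotient $\mathfrak{sl}_2$. By \cite[Section 2]{DZ}, a complex Lie algebra with a nonzero commutative $2$-cocycle has a nonzero quotient satisfying the standard identity of degree five, and $\mathfrak{sl}_2$ is the only finite-dimensional simple one that satisfies this identity. So every cocycle $S$ of $\h$ vanishes on $\mathfrak p\times\mathfrak p$. The cocycle identity then gives $S([\mathfrak p,\mathfrak p],\h)=0$. As $\h$ is reduced, $\mathfrak p=0$.
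\end{proof}

\section{The two-step nilpotent case}\label{twostep}

Assume the hypotheses of Theorem \ref{kahler}, and let $p$ be a general point of the given open set. By (a) and Theorem \ref{general}(3), $\h=\g_p/\N_p$ is solvable.

In fact $\h$ is nilpotent. Otherwise the last term of its lower central series would have, by Lie's theorem, a one-dimensional quotient module $L$, whose character $\chi$ is nonzero. The corresponding quotient of $\h$ is the semidirect product of a Cartan subalgebra and $L$. Dividing it by the kernel of $\chi$ in that subalgebra gives $\mathfrak{aff}$, against (a).

So by (b) the transverse torsion is at most $2$-step nilpotent on an open set, and hence everywhere. Let $\V\subset\N^\perp$ be the saturation of its image. From now on $M^\circ$ is the set where the transverse torsion has maximal rank. We must show that $\V=0$.

All local computations take place on a local leaf space of $\N$ over $M^\circ$. There $\nabla,T,R$ denote the transverse connection, torsion and curvature, and \eqref{B1}--\eqref{hol} still hold. Since $\V$ is central and is spanned by values of $T$, \eqref{coc} gives
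\begin{equation}\label{vv}
R(v,v';\cdot,\cdot)=0\qquad(v,v'\in\V).
\end{equation}
By \eqref{B1}, $(\nabla_vT)(X,Y)=T(Y,\nabla_Xv)+T(\nabla_Yv,X)$ lies in $\V$. So $\nabla_v$ preserves $\V$. Thus $\V$ is a foliation, and Lemma \ref{ae} applies to it.

By \eqref{hol} and \eqref{vv}, $\V$ has local holomorphic frames $v_a$ that are parallel along its leaves. Every vector of $\V_p$ extends to a holomorphic section $v$ that is parallel along the leaves and satisfies $\nabla_Xv\perp\V$ at $p$. We always use such an extension, and write $C_vX=\nabla_Xv$ at $p$. Then $C_v$ is linear in $v$, kills $\V$, and takes values in $\V^\perp$.

Let $\phi_t$ be the holomorphic flow of $v$, and put $g_t=\phi_t^*g$. For holomorphic $X$ commuting with $v$, we have $\nabla_vX=\nabla_Xv$ and $\nabla_v\nabla_Xv=\nabla_X\nabla_vv=0$. With \eqref{hol}, this gives
\begin{equation}\label{poly}
g_t(X,X)=|X+t\nabla_Xv|^2-|t|^2R(v,X;v,X)
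\end{equation}
on a neighbourhood of $p$. We use \eqref{poly} to define $g_t$ for all $t\in\C$. The field $v$ continues by parallel transport along any geodesic with initial vector $v_p$ that stays in $M^\circ$. So for real $t$, the germ of $g_t$ at $p$ is the transverse metric at time $t$ on that geodesic.

\begin{lemma}\label{rec}
The determinant of $g_t$ is independent of $t$. Hence $g_t$ is positive for all $t\in\C$, and $g_t^{-1}$ is polynomial in $t,\ol t$. A smooth function on $M^\circ$ that is polynomial in time along the geodesics tangent to $\V$ is constant along $\V$.
\end{lemma}

\begin{proof}
Give the unit ball bundle of $\V$ over $M^\circ$ the finite measure $\mu$ that combines the volume of $M$ with Lebesgue measure on the fibres. By Lemma \ref{ae}, the geodesic flow acts on a subset of full measure. The torsion of $M$ is trace-free, so the divergence of this flow at $v$ is $2\operatorname{Re}\tr C_v$. This is the derivative of $\log\det g_t$ at $t=0$ along the real axis.

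The Jacobian at time $t\in\mathbb R$ is therefore the polynomial $j_t=\det g_t/\det g$, and $\int j_t\,d\mu$ is independent of $t$. By Fatou's lemma, $j_t\equiv1$ for almost every $v$, and so for every $v$. Multiplying $v$ by complex scalars gives the first claim. In particular $\mu$ is invariant. The last claim follows from Poincar\'e recurrence, since a nonconstant polynomial tends to infinity.
\end{proof}

Put $B_v(X,X)=|C_vX|^2-R(v,X;v,X)$. This is the coefficient of $|t|^2$ in \eqref{poly}, so $B_v\geq0$. By the Gauss equation, the sum $B$ of the $B_v$ over a unitary basis of $\V_p$ is the Hermitian form of $\sqrt{-1}\partial\ol\partial\log\det\la v_a,v_b\ra$. It is thus closed, smooth on $M^\circ$, and invariant under all the flows $\phi_t$. At each point write $\V^\perp=\X\oplus\K$ orthogonally, where $\K$ is the kernel of $B$ in $\V^\perp$.

\begin{lemma}\label{form}
We have $C_v=A_v+D_v$, where $A_v:\X\to\K$, $D_v:\K\to\X$ and $D_vA_v=0$. Moreover $B_v=A_v^*A_v+D_vD_v^*$, and
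\begin{equation}\label{Rvv}
R(v,\ol{v'})=D_{v'}^*D_v-D_vD_{v'}^*\qquad(v,v'\in\V).
\end{equation}
The function $f=\tr_gB$ satisfies $\partial f\circ D_v^*=0$.
\end{lemma}

\begin{proof}
By \eqref{vv} and \eqref{poly}, at $p$ the space $\V$ keeps its metric and stays $g_t$-orthogonal to $\V^\perp$. For $k\in\K$ we have $g_t(k,k)=|k|^2+2\operatorname{Re}(t\la C_vk,k\ra)>0$ for all $t$. So $C_v\K\subset\X$. Let $D_v=C_v|_\K$, and let $A_v$ be the $\K$-component of $C_v|_\X$. The Schur complement of $g_t|_\K$ is the form
$$S_t(x,x)=|x|^2+2\operatorname{Re}(t\la C_vx,x\ra)+|t|^2B_v(x,x)-|tA_vx+\ol tD_v^*x|^2$$
on $\X$.

By Lemma \ref{rec}, $f$ is constant along $\V$. So $\tr_{g_t}B=\tr(S_t^{-1}B|_\X)$ is independent of $t$. Now $B$ is positive on $\X$, and $S_t^{-1}$ is a positive polynomial matrix. Hence $S_t^{-1}$ is bounded, and therefore constant. The coefficients of $t$, $t^2$ and $|t|^2$ in $S_t$ give $C_v\X\subset\K$, $D_vA_v=0$ and the formula for $B_v$. Polarizing $R(v,\ol v)=C_v^*C_v-B_v$ gives \eqref{Rvv}.

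We now have $g_t(x+k,x+k)=|x|^2+|k+tA_vx+\ol tD_v^*x|^2$. The form $\partial f$ is invariant under $\phi_t$, so Lemma \ref{rec} applies to $|\partial f|^2$. Thus the norm of $\partial f\circ(1-tA_v-\ol tD_v^*)$ on $\X$ is independent of $t$, which gives the last claim.
\end{proof}

\begin{lemma}\label{heis}
At a point where the transverse torsion algebra has no quotient $\mathfrak{heis}_3$, all $D_v$ vanish.
\end{lemma}

\begin{proof}
Let $a,b,c,d$ range over $\X$ and $k,l$ over $\K$. Define $s_b(v)\in\K^*$ by $s_b(v)(k)=\la D_vk,b\ra$. By \eqref{Rvv},
$$R(v,k;v',l)=s_{D_{v'}l}(v)(k),\qquad R(v,c;v',b)=-\la s_b(v),s_c(v')\ra,$$
while $R(v,c;v',l)=R(v,k;v',b)=0$. Note that $s_b=0$ if $b$ is orthogonal to all the $D_{v'}l$.

Apply \eqref{coc} with last pair $(v',l)$. For every $b$ we get $s_b(T(a,c))=0$, and we get that
$$m_{cb}(k,l)=s_b(T(c,k))(l)$$
is symmetric in $k,l$. Next apply \eqref{coc} with last pair $(v',b)$. The triple $c,k,l$ gives $\la s_b(T(k,l)),s_c(v')\ra=0$, hence $s_b(T(k,l))=0$. The triple $a,c,k$ gives
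$$\la s_b(T(c,k)),s_a(v')\ra=\la s_b(T(a,k)),s_c(v')\ra .$$
Take $v'=T(d,l)$ here, and view the $m_{cb}$ as symmetric matrices in a unitary basis of $\K$. Then $m_{cb}\ol{m_{da}}=m_{ab}\ol{m_{dc}}$. It follows that the matrices
$$h_{cb}=\begin{pmatrix}0&m_{cb}\\ \ol{m_{bc}}&0\end{pmatrix}$$
satisfy $h_{cb}^*=h_{bc}$ and $h_{cb}h_{ad}=h_{ab}h_{cd}$. Taking adjoints shows that the second indices may be exchanged as well. So the $h_{cb}$ commute, and they are simultaneously diagonalizable.

Suppose some $D_v\ne0$. Since $\V$ is spanned by values of $T$, some $m_{cb}\neq0$. So there is a joint eigenvector $(\eta,q)$ whose eigenvalues $\mu(c,b)$ are not all zero. Then $\eta\neq0$ and $m_{cb}q=\mu(c,b)\eta$. Fix $b$ with $\lambda=\mu(\cdot,b)\ne0$, and define $\xi\in\V^*$ by $\xi(v)=s_b(v)(q)$. Then $\xi\circ T=\lambda\wedge\eta\neq0$, with $\lambda\in\X^*$ and $\eta\in\K^*$. Thus $(\lambda,\eta,\xi)$ maps the algebra onto $\mathfrak{heis}_3$.
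\end{proof}

\begin{lemma}\label{rankone}
If $\V$ has rank one, then all $D_v$ vanish.
\end{lemma}

\begin{proof}
Write $T=\sigma\otimes v$ with $v$ holomorphic and parallel along $\V$. Suppose $D_v\neq0$ at some point. Then $R(v,\ol v)\ne0$ nearby. By \eqref{coc}, $\sigma\wedge R(v,\cdot\,;W,W')=0$. So $\sigma$ is decomposable, and $R(v,\ol v)$ vanishes on the holomorphic subbundle $\Z=\ker\sigma$, which has corank two.

By \eqref{Rvv}, $D_v=a\la\cdot,y\ra x$, where $a\neq0$ and $x\in\X$, $y\in\K$ are smooth unit fields spanning $\Z^\perp$. Reducing \eqref{B1} modulo $\V$ shows that $C_v$ kills $\Z$. Also $A_vx\in\Z$, since $D_vA_v=0$. Hence
$$\nabla_Xv\equiv a\la X,y\ra x\pmod\Z,\qquad B=f\,|\la\cdot,x\ra|^2,\qquad f>0.$$
We evaluate $\gamma(W)=\la\nabla_Wy,x\ra$ on $y$, $x$ and $v$.

By \eqref{hol}, $R(x,\ol W)v\equiv-a\,\ol{\gamma(W)}\,x$ modulo $\Z$. So
$$-a\,\ol{\gamma(y)}=R(x,v;y,x)=R(x,v;x,y)=0 .$$
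Next, $B$ is closed and $y$ lies in its kernel, so the Lie derivative of $B$ along $y$ vanishes. Evaluating it on $(x,\ol x)$ gives $y(f)=-f\gamma(x)$. By Lemma \ref{form}, $y(f)=0$, so $\gamma(x)=0$. Finally, $B$ is invariant under the flow of $v$, so $[v,y]\perp x$. Hence $\gamma(v)=\la\nabla_yv,x\ra=a$.

Since $\Z$ is holomorphic, derivatives in $(1,0)$-directions preserve $\Z^\perp$. Thus $\nabla_xy$ and $\nabla_yy$ are multiples of $y$, and $[x,y]\equiv-\sigma(x,y)v$ modulo $\Z^\perp$. The curvature has no $(2,0)$-part, so
$$0=\la\nabla_x\nabla_yy-\nabla_y\nabla_xy-\nabla_{[x,y]}y,\,x\ra=-\gamma([x,y])=\sigma(x,y)\,a .$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{last}
If all $D_v$ vanish on $M^\circ$, then $\V\subset\ker R$.
\end{lemma}

\begin{proof}
Now $R(v,\ol v)=0$ and $C_v^2=0$. In the coordinates carried by $\phi_t$, the parallel transport of $X$ along a flow line is therefore $X-tC_vX$. By Lemma \ref{rec}, the components of $R$ and $\nabla R$ in a parallel frame are polynomials along the geodesics of Lemma \ref{ae}. They are bounded, as $M$ is compact, and so they are constant. Hence $\nabla_{\ol v}R=0$ and $\nabla_{\ol v}\nabla R=0$.

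By the Ricci identity, $E_Z=R(Z,\ol v)$ annihilates the tensor $R$. That is,
$$[E_Z,R(X,\ol W)]=R(E_ZX,\ol W)-R(X,\ol{E_Z^*W}).$$
We have $E_Zv=R(v,\ol v)Z=0$, and $E_Z^*v=R(v,\ol Z)v=0$ by \eqref{vv}. Taking $W=v$ gives $[E_Z,E_X]=E_{E_ZX}$. The left side is skew in $X,Z$ and the right side is symmetric, so both vanish. Hence $E_Z^2X=E_{E_ZX}Z=0$.

Taking $X=v$ and $W=Z$ gives $[E_Z,E_Z^*]=-(E_{E_Z^*Z})^*$. This operator is Hermitian and has square zero, so it vanishes. Thus $E_Z$ is normal and nilpotent, and $E_Z=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{kahler}}]
Suppose $\V\neq0$. If it has rank one, all $D_v$ vanish by Lemma \ref{rankone}. Otherwise, by (b), the transverse torsion algebra has no quotient $\mathfrak{heis}_3$ at some point of $M^\circ$. Such a quotient exists exactly where $\xi\circ T$ is decomposable for some nonzero $\xi\in\V^*$. This defines a closed analytic subset of $M^\circ$, which is therefore nowhere dense. By Lemma \ref{heis}, \eqref{Rvv} and continuity, all $D_v$ vanish in this case too.

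Lemma \ref{last} now gives $\V\subset\ker R$, contradicting the maximality of $\N$. So the transverse torsion is zero, and $\omega_0$ is K\"ahler.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
If $[\g_p,\g_p]=\C v$, then $T(X,v)=(\tr T(X,\cdot))\,v=0$. So $\g_p$ is $2$-step nilpotent, and (a) and (b) hold.

If $g$ satisfies the hypotheses of Theorem \ref{kahler} and is not K\"ahler, then $n\ge2$ and $\N\ne0$. The restricted holonomy fixes $\N$ pointwise, so it is reducible. The Chern forms come from leaf spaces of dimension less than $n$, so all Chern numbers vanish.
\end{proof}

\end{document}
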